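\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title[Weak solutions via the entropy variable]{Global weak solutions to a hyperbolic-parabolic system of chemotaxis via the entropy variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Granero-Belinch\'on's theorem on global weak solutions to a chemotaxis model with fractional diffusion of order $\alpha$ and kinetic function $u^r/r$, $1\le r\le2$. The solutions are obtained as limits of ordinary differential equations for the entropy variable, and the condition $\alpha>2-r$ is relaxed to $\alpha>1-r/2$.
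\end{abstract}

\maketitle

\section{Introduction}
This note concerns the Cauchy problem for
\begin{equation}\label{sys}
\left\{\begin{aligned}
\pat u&=-\mu\Lambda^\alpha u+\pax(uq),\\
\pat q&=\pax f(u),
\end{aligned}\right.\qquad x\in\TT,\ t\ge0,
\end{equation}
on the torus $\TT=\RR/2\pi\mathbb Z$, with $\Lambda^\alpha=(-\Delta)^{\alpha/2}$. Throughout,
$$
\mu>0,\qquad 0<\alpha\le2,\qquad f(u)=u^r/r,\qquad 1\le r\le 2.
$$
Granero-Belinch\'on \cite[Theorem 3]{G} proved that \eqref{sys} has a global weak solution for all $L^2$ data with $u_0\geq0$ and $q_0$ of zero mean, provided that $\alpha>2-r$. We prove this theorem, in a wider range of $\alpha$, by one argument that covers all $r$ and does not require solving any auxiliary partial differential equation.

\subsection*{Motivation}
\subsubsection*{Mathematical biology}
System \eqref{sys} goes back to the models of Othmer \& Stevens \cite{OS} and is used to describe tumor angiogenesis. Cells of density $u$ respond to the logarithmic gradient $q=\pax\log c$ of a chemical that does not diffuse and obeys $\pat c=(f(u)+\lambda)c$. Taking $\alpha<2$ corresponds to cells that move by L\'evy flights.

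\subsubsection*{The entropy structure}
If $\Theta''(s)=f'(s)/s$, then smooth positive solutions satisfy
\begin{equation}\label{formal}
\frac{d}{dt}\int_\TT \Big(\Theta(u)+\frac{q^2}{2}\Big)dx=-\mu\int_\TT \Theta'(u)\Lambda^\alpha u\,dx,
\end{equation}
and the last integral is a fractional Fisher information. An approximation scheme has to respect both this balance and the sign of $u$. The usual Galerkin method guarantees neither, since $\Theta'(u)$ is in general not an admissible test function. We therefore take $v=\Theta'(u)$, rather than $u$, to be a trigonometric polynomial. Then $u$ is a non-negative function of $v$ by definition, and \eqref{formal} is obtained by testing with the unknowns $v$ and $q$.

\subsection*{Prior results on the parabolic-hyperbolic system}
For $\alpha=2$ and $f(u)=u$, large global solutions were studied by Zhang \& Zhu \cite{ZZ} and Li, Pan \& Zhao \cite{LPZ}, among others; see \cite{G} for further references. For $r=2$, $\alpha\ge3/2$ and $H^2$ data, Granero-Belinch\'on \cite{G2} obtained global strong solutions.

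The closest work is \cite{G}, from which we take the entropy balance \eqref{formal}. The proof given there builds a local theory in $H^3$, with a separate argument for positivity. It continues the solutions globally when $\alpha=2$ by higher order energy estimates, and adapts this to a system with viscosity in both equations. The viscosity is then removed with the Aubin-Lions lemma and lower bounds for the Fisher information, in the three cases $r=1$, $1<r<2$ and $r=2$. Here Proposition \ref{ode}, a statement about ordinary differential equations, replaces the whole theory of smooth solutions. No result of \cite{G} is used.

The tools that we combine are known. Entropy variables are the basis of J\"ungel's method for cross-diffusion systems \cite{J}. Galerkin schemes in these variables appear in Hughes, Franca \& Mallet \cite{HFM}, Egger \cite{E} and, with a regularizing term, Braukhoff, Perugia \& Stocker \cite{BPS}. The Legendre transform is used as in Alt \& Luckhaus \cite{AL}, and the splitting into low and high modes as in Hopf \cite{H}. Lemma \ref{fisher} is a form of the Stroock-Varopoulos inequality \cite{S,V}. Inequalities of this type were applied to fractional Keller-Segel equations by Bournaveas \& Calvez \cite{BC}, Burczak \& Granero-Belinch\'on \cite{BG} and Lafleche \& Salem \cite{LS}.

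\subsection*{Plan of the paper}
Section \ref{sec2} contains the statements and Section \ref{sec3} the notation. The functional inequalities are proved in Section \ref{sec4}, the approximate solutions are built in Section \ref{sec5}, and the limit is taken in Section \ref{sec6}. Two short appendices recall standard facts on Fourier series.

\section{Results and discussion}\label{sec2}
\subsection*{Results regarding the fractional Fisher information}
For $s\ge0$ and $v\in\RR$ set
\begin{align*}
\Theta(s)&=s\log s-s+1,& \beta(v)&=e^v&&\text{if }r=1,\\
\Theta(s)&=\frac{s^r-rs+r-1}{r(r-1)},& \beta(v)&=\big(1+(r-1)v\big)_+^{1/(r-1)}&&\text{if }1<r\le2.
\end{align*}
Thus $\beta(\Theta'(s))=s$ for $s>0$. We write $V_N$ for the space of real trigonometric polynomials of degree at most $N$, and $P_N$ for the $L^2$ projection onto $V_N$.

The first lemma bounds the Fisher information from below, and the second one converts that bound into information on $u$.

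\begin{lem}\label{fisher}
If $v\in C^\infty(\TT)$ and $u=\beta(v)$, then
$$
\|u^{r/2}\|_{\dot H^{\alpha/2}}^2\le\int_\TT u\,\Lambda^\alpha v\,dx.
$$
\end{lem}

\begin{lem}\label{power}
Let $u\ge0$ and $w=u^{r/2}\in H^{\alpha/2}(\TT)$. If $\alpha>1-r/2$, then
\begin{equation}\label{tail}
\|u\|_{L^2}^r\le C\|w\|_{H^{\alpha/2}}^2,\qquad \|u-P_Ku\|_{L^2}^r\le\omega_K\|w\|_{H^{\alpha/2}}^2,
\end{equation}
where $\omega_K\to0$ as $K\to\infty$. For all $\alpha\in(0,2]$ and $0<s<\alpha/(2r)$,
\begin{equation}\label{slob}
\|u-\langle u\rangle\|_{W^{s,r}}^{2r}\le C_s\|u\|_{L^r}^r\|w\|_{\dot H^{\alpha/2}}^2.
\end{equation}
The constants $C$, $\omega_K$ and $C_s$ do not depend on $u$.
\end{lem}

Together, Lemma \ref{fisher} and \eqref{slob} recover the $W^{s,r}$ bounds for the Fisher information used in \cite{G} (see also \cite[Lemma 2]{BG}).

\subsection*{Results regarding equation (\ref{sys})}
Our approximate problem asks for $v(t),q(t)\in V_N$ such that, with
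$$
u=\beta(v),\qquad z=P_Nu+\frac vN,
$$
we have
\begin{equation}\label{gal}
\left\{\begin{aligned}
\pat z&=-\mu\Lambda^\alpha P_Nu+\pax P_N(uq),\\
\pat q&=\pax P_Nf(u).
\end{aligned}\right.
\end{equation}
The small term $v/N$ makes the map $v\mapsto z$ invertible. Define
$$
\mathcal F=\int_\TT\Big(\Theta(u)+\frac{q^2}{2}+\frac{v^2}{2N}\Big)dx.
$$

\begin{prop}\label{ode}
For all $N\ge1$ and $v(0),q(0)\in V_N$, problem \eqref{gal} has a global solution with $z,q\in C^1([0,\infty);V_N)$, and
\begin{equation}\label{balance}
\mathcal F(t)+\mu\int_0^t\|u^{r/2}\|_{\dot H^{\alpha/2}}^2\,d\tau\le\mathcal F(0)\qquad\text{for all }t\ge0.
\end{equation}
\end{prop}

\begin{defi}\label{weak}
A pair $(u,q)$ with $u\ge0$ is a global weak solution of \eqref{sys} with data $(u_0,q_0)$ if, for every $T>0$,
$$
u\in L^\infty(0,T;L^1),\qquad q\in L^\infty(0,T;L^2),\qquad uq,\,f(u)\in L^1((0,T)\times\TT),
$$
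and every $\phi\in C_c^\infty([0,\infty)\times\TT)$ satisfies
\begin{align*}
\int_0^\infty\!\!\int_\TT \big(u\,\pat\phi-\mu u\,\Lambda^\alpha\phi-uq\,\pax\phi\big)dxdt+\int_\TT u_0\phi(0)dx&=0,\\
\int_0^\infty\!\!\int_\TT \big(q\,\pat\phi-f(u)\pax\phi\big)dxdt+\int_\TT q_0\phi(0)dx&=0.
\end{align*}
\end{defi}

\begin{teo}\label{main}
Let $1\le r\le2$, $1-r/2<\alpha\le2$ and $\mu>0$. Suppose that $u_0\ge0$, $\Theta(u_0)\in L^1(\TT)$ and $q_0\in L^2(\TT)$. Then \eqref{sys} has a global weak solution with
\begin{equation}\label{reg1}
u\in L^\infty(0,\infty;L^r),\quad q\in L^\infty(0,\infty;L^2),\quad \int_0^\infty\|u^{r/2}\|_{\dot H^{\alpha/2}}^2dt<\infty.
\end{equation}
The means of $u$ and $q$ are conserved, and
\begin{align}
u-\langle u_0\rangle&\in L^{2r}(0,\infty;W^{\alpha/(2r)-\delta,r})&&\text{for all }0<\delta<\alpha/(2r),\label{reg2}\\
u-\langle u_0\rangle&\in L^2(0,\infty;H^{\alpha/2})&&\text{if }r=2.\label{reg3}
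\end{align}
\end{teo}

Every non-negative $u_0\in L^2$ has $\Theta(u_0)\in L^1$, and $1-r/2\le 2-r$. Hence Theorem \ref{main} contains \cite[Theorem 3]{G}. For $f(u)=u$ it requires $\alpha>1/2$ instead of $\alpha>1$. The gain comes from applying the Sobolev embedding to $u^{r/2}$ rather than to $u$. We have not found the range $1-r/2<\alpha\le2-r$ treated in the literature.

\begin{remark}
We have corrected two slips in the formulation of the arXiv version of \cite{G}. First, the terms containing $u_0$ and $q_0$ appear with the opposite sign in \cite[Definition 2]{G}. Second, \eqref{reg2} and \eqref{reg3} are printed there with $u$ in place of $u-\langle u_0\rangle$. Since mass is conserved, $\|u(t)\|_{L^1}$ has no finite time integral over $(0,\infty)$ unless $u_0=0$, so those statements must be read modulo constants or on bounded time intervals. Both readings follow from \eqref{reg2} and \eqref{reg3}.
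\end{remark}

\section{Preliminaries}\label{sec3}
\subsection*{Notation}
We denote by $\langle g\rangle$ the mean of $g$ and by $(g,h)$ the scalar product of $L^2(\TT)$, and we set $D_yg=g(\cdot+y)-g$.

The function $\Theta$ is continuous, convex and non-negative on $[0,\infty)$, with $\Theta(1)=0$ and
\begin{equation}\label{growth}
s^r\le C(1+\Theta(s)).
\end{equation}
The functions $\beta$ and $\gamma=\beta^{r/2}$ are non-negative, non-decreasing and locally Lipschitz on $\RR$, and $B=f\circ\beta$ is of class $C^1$. The explicit formulas give
\begin{equation}\label{ids}
B'=\beta,\qquad \Theta(\beta(v))=v\beta(v)-B(v)+\frac1r,\qquad (\gamma')^2=\frac{r^2}{4}\beta'\le\beta'\ \text{ a.e.}
\end{equation}
These identities also hold on the half-line where $\beta$ vanishes when $r>1$.

\subsection*{Functional spaces}
The operator $\Lambda^\sigma$ is the Fourier multiplier $|k|^\sigma$. We set $\|g\|_{\dot H^\sigma}=\|\Lambda^\sigma g\|_{L^2}$, $\|g\|_{H^\sigma}^2=\|g\|_{L^2}^2+\|g\|_{\dot H^\sigma}^2$ and, for $0<s<1$,
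$$
\|g\|_{W^{s,r}}^r=\|g\|_{L^r}^r+\int_{-\pi}^{\pi}\frac{\|D_yg\|_{L^r}^r}{|y|^{1+sr}}\,dy.
$$

\section{Proof of Lemmas \ref{fisher} and \ref{power}}\label{sec4}
\subsection{Proof of Lemma \ref{fisher}}
By \eqref{ids} and the Cauchy-Schwarz inequality, for $a<b$,
$$
(\gamma(b)-\gamma(a))^2\le(b-a)\int_a^b(\gamma')^2\le(b-a)(\beta(b)-\beta(a)).
$$
The Lipschitz functions $u$, $v$ and $w=\gamma(v)=u^{r/2}$ therefore satisfy $(D_yw)^2\le D_yu\,D_yv$ pointwise. Inserting this in \eqref{form} gives
$$
\|\Lambda^{\alpha/2}w\|_{L^2}^2\le(\Lambda^{\alpha/2}u,\Lambda^{\alpha/2}v)=(u,\Lambda^\alpha v).
$$

\subsection{Proof of Lemma \ref{power}}
If $\alpha>1-r/2$, the embedding $H^{\alpha/2}\subset L^{4/r}$ is compact (Appendix \ref{appB}). The map $h\mapsto|h|^{2/r}$ is continuous from $L^{4/r}$ to $L^2$, so
$$
\mathcal K=\big\{|h|^{2/r}:\|h\|_{H^{\alpha/2}}\le1\big\}
$$
is relatively compact in $L^2$. Hence $C=\sup_{g\in\mathcal K}\|g\|_{L^2}^r$ is finite and $\omega_K=\sup_{g\in\mathcal K}\|g-P_Kg\|_{L^2}^r$ tends to zero. Since $u=\|w\|_{H^{\alpha/2}}^{2/r}\,g$ for some $g\in\mathcal K$, we get \eqref{tail}.

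Next, $|a-b|^r\le|a^r-b^r|$ for $a,b\ge0$. Together with \eqref{shift}, this gives
$$
\|D_yu\|_{L^r}^r\le\|D_y(w^2)\|_{L^1}\le2\|w\|_{L^2}\|D_yw\|_{L^2}\le4|y|^{\alpha/2}\|u\|_{L^r}^{r/2}\|w\|_{\dot H^{\alpha/2}}.
$$
By Jensen's inequality, $\|u-\langle u\rangle\|_{L^r}^r\le\frac1{2\pi}\int_{-\pi}^\pi\|D_yu\|_{L^r}^rdy$. As $|y|^{\alpha/2-1-sr}$ is integrable on $(-\pi,\pi)$, integrating in $y$ and squaring yields \eqref{slob}.

\section{Proof of Proposition \ref{ode}: Global existence of approximate solutions}\label{sec5}
\textbf{Step 1: Local existence.} On the Euclidean space $V_N$ consider the $C^1$ function
$$
\Phi(v)=\int_\TT \Big(B(v)+\frac{v^2}{2N}\Big)dx,\qquad \nabla\Phi(v)=P_N\beta(v)+\frac vN.
$$
Since $B\ge0$, the function $v\mapsto\Phi(v)-(z,v)$ attains its minimum for each $z\in V_N$, so $\nabla\Phi$ is onto. Since $\beta$ is non-decreasing,
$$
(\nabla\Phi(v)-\nabla\Phi(\tilde v),v-\tilde v)\ge\frac1N\|v-\tilde v\|_{L^2}^2.
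$$
Thus $z=\nabla\Phi(v)$ determines $v$ as a Lipschitz function of $z$, and \eqref{gal} is an ordinary differential equation for $(z,q)\in V_N\times V_N$ with a locally Lipschitz right-hand side. Picard's theorem provides a maximal $C^1$ solution, along which $v$ is locally Lipschitz in time.

\textbf{Step 2: Entropy balance.} By \eqref{ids},
$$
\mathcal F=(z,v)-\Phi(v)+\frac12\|q\|_{L^2}^2+\frac{2\pi}{r},\qquad \pax f(u)=\pax B(v)=u\,\pax v.
$$
When we differentiate $\mathcal F$, the terms containing $\pat v$ cancel, because $z=\nabla\Phi(v)$. As $v,q\in V_N$, we obtain for almost every $t$
\begin{align*}
\frac{d\mathcal F}{dt}&=(\pat z,v)+(\pat q,q)\\
&=-\mu(u,\Lambda^\alpha v)-(uq,\pax v)+(u\,\pax v,q)=-\mu(u,\Lambda^\alpha v).
\end{align*}
Lemma \ref{fisher} now gives \eqref{balance} on the interval of existence. Since $\Theta\geq0$, it follows that $v$ and $q$, and hence $z$, stay bounded in $V_N$. The solution is therefore global.

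\section{Proof of Theorem \ref{main}: Global existence of weak solutions}\label{sec6}
\textbf{Step 1: Uniform bounds.} For $n\ge1$ let $g_n=(1-\frac1n)\rho_n*u_0+\frac1n$, where $\rho_n\ge0$ is a standard mollifier. Then $g_n$ is smooth and positive, and $g_n\to u_0$ in $L^1$. Jensen's inequality and $\Theta(1)=0$ give $\int\Theta(g_n)\le\int\Theta(u_0)$. Since $\beta(\Theta'(g_n))=g_n$, a trigonometric polynomial $a_n$ that is uniformly close enough to $\Theta'(g_n)$ satisfies
$$
\|\beta(a_n)-g_n\|_{L^1}\le\frac1n,\qquad\int_\TT\Theta(\beta(a_n))dx\le\int_\TT\Theta(u_0)dx+1.
$$
Choose an integer $N_n\ge\max\{n,\deg a_n,\|a_n\|_{L^2}^2\}$. Let $v_n,q_n,u_n,z_n$ be given by Proposition \ref{ode} with $N=N_n$ and data $(a_n,P_{N_n}q_0)$. Then $\mathcal F(0)$ is bounded independently of $n$, and \eqref{balance} and \eqref{growth} give
\begin{gather}
\sup_{t\ge0}\big(\|u_n\|_{L^r}^r+\|q_n\|_{L^2}^2\big)+\int_0^\infty\|u_n^{r/2}\|_{\dot H^{\alpha/2}}^2dt\le C,\label{unif}\\
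\sup_{t\ge0}\|v_n/N_n\|_{L^2}\le CN_n^{-1/2}\longrightarrow0.\label{small}
\end{gather}

\textbf{Step 2: Compactness.} Fix $T>0$ and let $X=L^r(0,T;L^2)$. By \eqref{unif}, $u_n^{r/2}$ is bounded in $L^2(0,T;H^{\alpha/2})$. So \eqref{tail} gives
\begin{equation}\label{high}
\|u_n\|_X^r\le C_T,\qquad\|u_n-P_Ku_n\|_X^r\le C_T\,\omega_K.
\end{equation}
Fix $K$. For $n\ge K$, applying $P_K$ to the first equation in \eqref{gal} shows that
$$
\|\pat P_Kz_n\|_{L^2}\le C_K\big(\|u_n\|_{L^1}+\|u_nq_n\|_{L^1}\big)\le C_K'\|u_n\|_{L^2}.
$$
Hence $P_Kz_n=P_Ku_n+P_Kv_n/N_n$ is bounded in $W^{1,1}(0,T;V_K)$. This space embeds compactly in $L^r(0,T;V_K)$, because $V_K$ has finite dimension. By \eqref{small}, the sequence $(P_Ku_n)_n$ is relatively compact in $X$. Since $K$ is arbitrary, \eqref{high} shows that $(u_n)_n$ is totally bounded in $X$. A diagonal argument in $T$ yields a subsequence such that
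\begin{equation}\label{conv}
u_n\to u\ge0\ \text{ in }L^r(0,T;L^2)\text{ for all }T,\qquad q_n\overset{*}{\rightharpoonup}q\ \text{ in }L^\infty(0,\infty;L^2).
\end{equation}

\textbf{Step 3: Passing to the limit.} Let $\phi\in C_c^\infty([0,\infty)\times\TT)$ and $\phi_n=P_{N_n}\phi$. Then $\phi_n$, $\pat\phi_n$, $\pax\phi_n$ and $\Lambda^\alpha\phi_n$ converge uniformly to the corresponding expressions in $\phi$. Testing \eqref{gal} with $\phi_n$ gives
\begin{multline*}
\int_0^\infty\!\!\int_\TT\Big[\Big(u_n+\frac{v_n}{N_n}\Big)\pat\phi_n-\mu u_n\Lambda^\alpha\phi_n-u_nq_n\pax\phi_n\Big]dxdt\\
+\int_\TT\Big(\beta(a_n)+\frac{a_n}{N_n}\Big)\phi_n(0)dx=0
\end{multline*}
and
$$
\int_0^\infty\!\!\int_\TT\big[q_n\pat\phi_n-f(u_n)\pax\phi_n\big]dxdt+\int_\TT q_0\phi_n(0)dx=0.
$$
The terms with $v_n/N_n$ and $a_n/N_n$ tend to zero by \eqref{small}, and $\beta(a_n)\to u_0$ in $L^1$. The other linear terms converge by \eqref{conv}. The term with $u_nq_n$ converges because $u_n\pax\phi_n\to u\,\pax\phi$ strongly in $L^1(0,\infty;L^2)$, while $q_n$ converges weakly-$*$ in the dual space. Finally, $r\le2$ implies $u_n\to u$ in $L^r((0,T)\times\TT)$, so $f(u_n)\to f(u)$ in $L^1((0,T)\times\TT)$. Thus $uq$ and $f(u)$ are integrable on $(0,T)\times\TT$, and both identities of Definition \ref{weak} hold.

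\textbf{Step 4: Regularity.} From $|a^{r/2}-b^{r/2}|^2\le|a-b|^r$ we get $u_n^{r/2}\to u^{r/2}$ in $L^2((0,T)\times\TT)$ for every $T$. So \eqref{reg1} follows from \eqref{unif} by lower semicontinuity, and $(u,q)$ is a global weak solution. Test functions independent of $x$ show that $\langle u(t)\rangle=\langle u_0\rangle$ and $\langle q(t)\rangle=\langle q_0\rangle$ for almost every $t$. Integrating \eqref{slob} in time and using \eqref{reg1} gives \eqref{reg2}. When $r=2$, \eqref{reg3} follows from \eqref{reg1} and $\|u-\langle u\rangle\|_{L^2}\le\|u\|_{\dot H^{\alpha/2}}$. \qed

\appendix
\section{Fractional Laplacian}\label{appA}
The operator $D_y$ is the Fourier multiplier $e^{iky}-1$. For $0<\alpha<2$, scaling shows that
$$
c_\alpha\int_\RR\frac{|e^{iky}-1|^2}{|y|^{1+\alpha}}dy=|k|^\alpha
$$
for some $c_\alpha>0$. Parseval's identity then gives, for $g,h\in H^1(\TT)$,
\begin{equation}\label{form}
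(\Lambda^{\alpha/2}g,\Lambda^{\alpha/2}h)=
\begin{cases}
\displaystyle c_\alpha\int_\RR\frac{(D_yg,D_yh)}{|y|^{1+\alpha}}dy,&0<\alpha<2,\\[3mm]
\displaystyle\lim_{y\to0}\frac{(D_yg,D_yh)}{y^2},&\alpha=2.
\end{cases}
\end{equation}
Similarly, $|e^{iky}-1|\le\min\{2,|ky|\}\le2|ky|^{\alpha/2}$ implies
\begin{equation}\label{shift}
\|D_yg\|_{L^2}\le2|y|^{\alpha/2}\|g\|_{\dot H^{\alpha/2}},\qquad0<\alpha\le2.
\end{equation}

\section{Fractional Sobolev inequalities}\label{appB}
We use Rellich's theorem in the following form: $H^\sigma(\TT)$ embeds compactly in $L^p(\TT)$ if $2\le p<\infty$ and $\sigma>\frac12-\frac1p$. Indeed, by the Hausdorff-Young and H\"older inequalities,
$$
\|g-P_Kg\|_{L^p}\le C\|\hat g\|_{\ell^{p'}(|k|>K)}\le CK^{\frac12-\frac1p-\sigma}\|g\|_{H^\sigma},
$$
so the embedding is a norm limit of operators of finite rank. For $\sigma=\alpha/2$ and $p=4/r$ the condition reads $\alpha>1-r/2$.

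\end{document}
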